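\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,times,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dc}{d_{k,\mathrm{cond}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Po}{\mathrm{Po}}

\begin{document}

\title{The number of $k$-colourings of a random graph at the condensation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_k$ be the number of $k$-colourings of $G(n,m)$. For average degrees strictly below the condensation threshold $\dc$, the difference $\ln Z_k-\ln\E[Z_k]$ is known to converge in distribution to a variable $W$ determined by the short cycles. We find the limit at the threshold and throughout its critical window. If $k\ge k_0$ and $m=\dc n/2+t\sqrt n$, the limit is $W+\ln\Phi(a\cN-bt)$, where $\cN$ is an independent standard Gaussian, $\Phi$ is its distribution function and $a,b>0$. For every $k\ge4$ we show that convergence to $W$ breaks down in a window of width $\Theta(\sqrt n)$ and fails at $\dc$. For every $k\ge3$ and every degree above $\dc$, the fluctuations of $\ln Z_k$ have order at least $\sqrt n$ for infinitely many $n$.
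\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $Z_k(G)$ be the number of proper $k$-colourings of a graph $G$, and let $G(n,m)$ be a uniformly random graph with $n$ vertices and $m\sim dn/2$ edges. The expectation of $Z_k(G(n,m))$ has order $k^n(1-1/k)^m$. Physicists predicted that this is the typical exponential order up to a critical degree $\dc$, the \emph{condensation threshold}, and that it is exponentially too large afterwards \cite{pnas}. The prediction was confirmed in \cite{Cond} for large $k$ and in \cite{CKPZ} for all $k\ge3$.

Below the threshold much finer information is available. Bapst, Coja-Oghlan and Efthymiou \cite{Silent} showed that the fluctuations of $\ln Z_k$ are bounded when $d\le2(k-1)\ln(k-1)$, and also when $k$ is large and $d<\dc$. Rassmann \cite{Ras} identified their limiting distribution in the same range and traced it to the short cycles. Coja-Oghlan, Kapetanopoulos and M\"uller \cite{CKM} then extended her theorem to all $k\ge3$ and all $d<\dc$.

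Each of these results needs $d$ to stay a fixed distance below $\dc$. In this paper we study the threshold itself. It turns out that the cycles no longer account for all fluctuations there. The numbers of small trees, which have no effect on the limit below $\dc$, contribute a second random term.

\subsection{Results}
As in \cite{Ras}, put
\[
\dc=\sup\Big\{d>0:\liminf_{n\to\infty}\E\big[Z_k(G(n,\lceil dn/2\rceil))^{1/n}\big]=k(1-1/k)^{d/2}\Big\}.
\]
For $l\ge1$ let $\lambda_l=d^l/(2l)$ and $\delta_l=(-1)^l(k-1)^{1-l}$, and let $X_l$ be independent Poisson variables with means $\lambda_l$. If $d<(k-1)^2$, then
\[
W=\sum_{l\ge3}\big(X_l\ln(1+\delta_l)-\lambda_l\delta_l\big)
\]
converges almost surely and $\E[e^W]=1$ \cite{Janson}. This is the limit of $\ln Z_k-\ln\E[Z_k]$ below $\dc$.\footnote{The statement in \cite{Ras} has an additional term $-d^2/(4(k-1))$. It arises when one centres by the expectation in a model with multiple edges, and it disappears when one centres by $\E[Z_k(G(n,m))]$; compare \eqref{eq:first}.}

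\begin{theorem}\label{thm:window}
There is a constant $k_0$ such that for every $k\ge k_0$ there are $a,b>0$ with the following property. If $t\in\mathbb R$ and $m=\dc n/2+(t+o(1))\sqrt n$, then
\[
\ln Z_k(G(n,m))-\ln\E[Z_k(G(n,m))]\ \longrightarrow\ W+\ln\Phi(a\cN-bt)
\]
in distribution. Here $W$ is taken at $d=\dc$, the variable $\cN$ is a standard Gaussian independent of $W$, and $\Phi$ is its distribution function.
\end{theorem}

Formulas for $a$ and $b$ in terms of a Galton--Watson tree are given in \eqref{eq:ab}. The next theorem needs no large constant. It describes exactly those sequences $m$ for which the limit is $W$.

\begin{theorem}\label{thm:all}
For every $k\ge4$ we have $\dc<(k-1)^2$, and there is a sequence $m^*=m^*(n)$ with
\[
\dc n/2-o(n)\le m^*\le\dc n/2+O(\sqrt n)
\]
such that the following holds. Let $d>0$ and $m\sim dn/2$, and write $Z_k=Z_k(G(n,m))$ and $t_n=(m-m^*)/\sqrt n$.
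\begin{enumerate}
\item[(i)] If $t_n\to-\infty$, then $\ln Z_k-\ln\E[Z_k]$ converges in distribution to $W$.
\item[(ii)] If $t_n\to+\infty$, then $Z_k/\E[Z_k]\to0$ in probability.
\item[(iii)] If $t_n$ is bounded, then no subsequence of $Z_k/\E[Z_k]$ is uniformly integrable or tends to $0$ in probability.
\end{enumerate}
The same is true along subsequences of $n$. In particular, convergence to $W$ fails for $m=\lceil\dc n/2\rceil$.
\end{theorem}

For $k\ge k_0$, Theorem~\ref{thm:window} shows that one may take $m^*=\dc n/2$. Above the threshold, no centring can produce bounded fluctuations.

\begin{theorem}\label{thm:beyond}
Let $k\ge3$, $d>\dc$ and $m=\lceil dn/2\rceil$. There is $c>0$ such that for infinitely many $n$,
\[
\sup_{x\in\mathbb R}\ \mathbb P\big[|\ln Z_k(G(n,m))-x|\le c\sqrt n\big]<2/3 .
\]
\end{theorem}

Thus, for $k\ge k_0$ and $m=\lceil dn/2\rceil$, the variable $\ln Z_k$ converges in distribution after a deterministic centring if and only if $d\le\dc$, and the limit is now known in all these cases.

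\begin{remark}
The ratio $Z_k/\E[Z_k]$ is the density of the planted model with respect to $G(n,m)$. In Theorem~\ref{thm:window} its limit is almost surely positive and has mean $\Phi(-bt/\sqrt{1+a^2})<1$. By Le Cam's first lemma, $G(n,m)$ is contiguous with respect to the planted model throughout the window, but the converse fails. At $t=0$ the limit has mean exactly $1/2$.
\end{remark}

\subsection{Discussion and further related work}
At $\dc$, the cluster of a planted colouring has about $\E[Z_k]$ elements, and the logarithm of its size has Gaussian fluctuations of order $\sqrt n$. Clusters much larger than $\E[Z_k]$ do not occur in $G(n,m)$, by Markov's inequality. The colourings in much smaller clusters can be counted by a second moment argument. One part of the Gaussian fluctuation is determined by the local structure of the uncoloured graph, and it yields $\cN$. The other part depends on the colouring, and averaging over it yields $\Phi$.

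A similar truncation produces the deterministic factor $1/2$ in the critical random energy model \cite{BKL} and in the detection of planted stars \cite{NPW}. Small subgraph conditioning is due to Robinson and Wormald \cite{RW} and Janson \cite{Janson}. Prodromidis and Sly \cite{PS} condition on Gaussian statistics together with cycles in the critical Ising model. Truncation by cluster size comes from \cite{CV,Cond}, and truncation by overlap, combined with differentiation in $d$, from \cite{CEJKK,CKM,MSS}. We compute the cluster size to precision $o(\sqrt n)$ by a cluster expansion, defined through M\"obius inversion as in \cite{KP}. Our central limit theorem follows the martingale approach of \cite{2SAT}. Lemma~\ref{lem:sub} is a version of the interpolation bound of Abbe and Montanari \cite{AM}. The proof of Theorem~\ref{thm:beyond} chains comparisons between nearby values of $n$, an idea that Heckel \cite{Heckel} used for the chromatic number.

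Three questions are not settled here. For $4\le k<k_0$ we obtain the width of the window, but not the limit inside it or the bound $m^*\ge\dc n/2-O(\sqrt n)$. For $d>\dc$ we obtain only a lower bound on the fluctuations. For $k=3$ the transition is predicted to be continuous and to occur at $d=4$, where $W$ is undefined; see \cite{OAI} for the corresponding reconstruction threshold. That case should resemble the critical Sherrington--Kirkpatrick model \cite{DH}.

\subsection{Preliminaries and notation}
Asymptotic notation refers to $n\to\infty$, and `w.h.p.' means with probability $1-o(1)$. Constants $c,C>0$ may depend on $k$ and on bounds for $d$. When $d$ depends on $n$ it is assumed to converge, and limiting objects are evaluated at its limit.

For $\sigma,\tau:[n]\to[k]$ let $\rho(\sigma)=(|\sigma^{-1}(i)|/n)_i$ and $\rho(\sigma,\tau)=(|\sigma^{-1}(i)\cap\tau^{-1}(j)|/n)_{i,j}$. The uniform vector and matrix are $\rho^\star$ and $\bar\rho$, and $\|\cdot\|$ is the Euclidean norm. We call $\sigma$ \emph{balanced} if $\|\rho(\sigma)-\rho^\star\|\le n^{-1/3}$.

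Let $P_{n,m}$ be the law of the multigraph formed by $m$ independent uniform pairs from $[n]^2$. Under $P=P_d$, each ordered pair independently receives $\Po(d/(2n))$ edges. We write $M$ for the number of edges and $C_l$ for the number of $l$-cycles, so $C_1$ counts loops and $C_2$ counts pairs of parallel edges. Under $P_{n,m}$ the $C_l$ converge jointly to the $X_l$. Conditioning $P_{n,m}$ on being simple, that is, on $C_1=C_2=0$, gives $G(n,m)$. Put
\[
U_{\ell,n}=\prod_{l=1}^\ell(1+\delta_l)^{C_l}e^{-\lambda_l\delta_l},\qquad
U_\ell=\prod_{l=1}^\ell(1+\delta_l)^{X_l}e^{-\lambda_l\delta_l},\qquad
\bar\beta=\Big(1+\frac d{k-1}\Big)^{-\frac{k-1}2},
\]
where $0^0=1$. For $d<(k-1)^2$ the martingale $U_\ell$ converges in $L^2$ to a limit $U$, and
\begin{equation}\label{eq:U2}
\E[U^2]=\exp\Big(\sum_{l\ge1}\lambda_l\delta_l^2\Big)=\Big(1-\frac d{(k-1)^2}\Big)^{-(k-1)^2/2}.
\end{equation}
On the event $X_1=X_2=0$ we have $U=e^{W-\lambda_1\delta_1-\lambda_2\delta_2}$. The standard first moment calculation (cf.\ \cite[Corollary 3.2 and Proposition 2.3]{Ras}) gives
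\begin{equation}\label{eq:first}
\E[Z_k(G(n,m))]\sim\bar\beta\,e^{-\lambda_1\delta_1-\lambda_2\delta_2}\,k^n(1-1/k)^m.
\end{equation}

Finally, let $D_eS=S(G+e)-S(G)$. If each pair $e$ independently receives $\Po(w_e)$ edges, the Poincar\'e inequality states that $\Var(S)\le\sum_ew_e\E[(D_eS)^2]$. For this and the Mecke formula see \cite{LPbook}.

\section{Outline of the proof}

Our main object is the normalised count
\[
L(G)=\frac{Z_k(G)}{k^n(1-1/k)^M}.
\]
We use the following known results.

\begin{fact}\label{fact:known}
Fix $k\ge3$ and $d>0$.
\begin{enumerate}
\item[(i)] If $d<\dc$, then no subsequence of $L$ tends to $0$ in $P_d$-probability \cite[Theorem 1.3]{CKM}.
\item[(ii)] If $d>\dc$, then $P_d[L\le e^{-\eps n}]\to1$ for some $\eps>0$ \cite[Theorem 2.5]{CKM}.
\item[(iii)] If $k$ is large, then $(2k-1)\ln k-2\le\dc\le(2k-1)\ln k-1$ \cite[Theorem 2.1]{Cond}.
\end{enumerate}
\end{fact}

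The results in \cite{CKM} concern simple graphs with a random number of edges. They imply (i) and (ii) because under $P_d$ the graph is simple with probability bounded away from $0$, and $C_1+C_2$ is bounded in probability.

Let $\psi(i,j)=\frac k{k-1}\one\{i\ne j\}$. For $r\in\{0,1,2\}$ and maps $\sigma^1,\dots,\sigma^r:[n]\to[k]$, let $Q_{\sigma^1,\dots,\sigma^r}$ be the Poisson multigraph in which $(u,v)$ has intensity $\frac d{2n}\prod_i\psi(\sigma^i_u,\sigma^i_v)$. For $r=0$ this is $P$. The \emph{planted model} $Q=Q_d$ is the law of $(G,\sigma)$, where $\sigma$ is uniform and $G$ is drawn from $Q_\sigma$. The density of $Q_\sigma$ with respect to $P$ is
\[
\Lambda_\sigma=\beta(\sigma)^{-1}\prod_{uv\in G}\psi(\sigma_u,\sigma_v),\qquad\text{where}\quad
\beta(\sigma)=\exp\Big(-\frac{dkn}{2(k-1)}\|\rho(\sigma)-\rho^\star\|^2\Big).
\]
Hence $L=k^{-n}\sum_\sigma\beta(\sigma)\Lambda_\sigma$, and for every graph property $\cA$,
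\begin{equation}\label{eq:change}
\E_P[L\one_\cA]=\E_Q[\beta(\sigma)\one_\cA].
\end{equation}
Here $0<\beta\le1$, and $\E_Q[-\ln\beta]=d/2$. Together with Markov's inequality this gives
\begin{equation}\label{eq:singular}
L\to0\text{ in $P$-probability}\iff L\to\infty\text{ in $Q$-probability}.
\end{equation}

A \emph{core property} is an isomorphism-invariant property of multigraphs that is unaffected by adding or deleting a vertex of degree at most one. These operations preserve $L$ and the $C_l$, so every event expressed through them is a core property. The next proposition lets us move between models. It is proved in Appendix~\ref{app:core}.

\begin{proposition}\label{prop:core}
Let $m=\Theta(n)$ and let $\cA_n$ be core properties.
\begin{enumerate}
\item[(i)] If $h=|n'-n|+|m'-m|=O(\sqrt n)$, then $|P_{n',m'}[\cA_n]-P_{n,m}[\cA_n]|\le Ch/\sqrt n$.
\item[(ii)] Suppose $m=dn/2+O(\sqrt n)$. Then $P_{n,m}[\cA_n]\to0$ if and only if $P_d[\cA_n]\to0$. Also, $\E_{P_{n,m}}[L\one_{\cA_n}]\to0$ if and only if $Q_d[\cA_n]\to0$.
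\end{enumerate}
\end{proposition}

We next describe the Gaussian variables. A \emph{local statistic} of a graph with $r$ proper colourings is a sum $S=\sum_vf(B_R(v))$, where $R$ is fixed and $B_R(v)$ is the coloured ball of radius $R$ rooted at $v$. We require $f$ to be invariant under isomorphisms and under permutations of the colours of each colouring, and to be bounded by a polynomial in the number of edges of the ball. Put $\widehat S=(S-n\E f)/\sqrt n$. Here $\E f$ refers to a $\Po(d)$ Galton--Watson tree with $r$ independent uniformly random proper colourings.

Let $\T$ consist of two independent $\Po(d)$ Galton--Watson trees whose roots $u,v$ are joined by an edge $e$. Every other edge carries an independent uniform time in $[0,1]$. Give $\T$ independent uniformly random proper colourings, $r$ in number. Let $DS$ be the change in $S$ caused by inserting $e$ into $\T-e$; this is a finite sum. Consider the component of $e$ formed by the edges with time at most $\theta$. Let $\cG_\theta$ be the $\sigma$-algebra generated by this component and its times, and let $\cH_\theta$ also record its colours.

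Call $(\sigma^1,\dots,\sigma^r)$ \emph{regular} if its joint empirical distribution is within $O(n^{-1/2})$ of the uniform distribution on $[k]^r$. The following is proved in Appendix~\ref{app:clt}.

\begin{proposition}\label{prop:clt}
For regular $(\sigma^1,\dots,\sigma^r)$, any finite family of normalised local statistics converges under $Q_{\sigma^1,\dots,\sigma^r}$ to a centred Gaussian vector. The limiting covariance of $\widehat S$ and $\widehat{S'}$ is
\[
\frac d2\int_0^1\E\big[\E[DS|\cH_\theta]\,\E[DS'|\cH_\theta]\big]\,d\theta.
\]
If $r\le1$, then jointly with this the $C_l$ converge to independent Poisson variables with means $\lambda_l(1+\delta_l)^r$, which are independent of the Gaussian vector.
\end{proposition}

Let $S=S(G,\sigma)$ be a local statistic of one colouring. Define the uncoloured statistic $S^\circ$ by averaging $f$ over the proper colourings of the ball if the ball is a tree, and by using $0$ otherwise. Given $\T$, the colouring of any finite subtree is uniform. Therefore $DS^\circ=\E[DS|\T]$ and $\E[DS^\circ|\cH_\theta]=\E[DS|\cG_\theta]$. Given $\cG_\theta$, the differences $\E[DS|\cH_\theta]-\E[DS|\cG_\theta]$ that belong to different colourings are centred and independent. Proposition~\ref{prop:clt} thus has two consequences.
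\begin{enumerate}
\item[(G1)] The limit of $\widehat{S^\circ}$ is the same for $r=0,1,2$.
\item[(G2)] The limits of $\widehat S(G,\sigma^i)-\widehat{S^\circ}$, $i\le r$, are independent of each other and of the limit of $\widehat{S^\circ}$. Each has variance
\[
v(S)=\frac d2\int_0^1\E\big[(\E[DS|\cH_\theta]-\E[DS|\cG_\theta])^2\big]\,d\theta.
\]
\end{enumerate}

Fix $d_1<(k-1)^2$, and let $\eta=\eta(k,d_1)>0$ be the constant from Lemma~\ref{lem:flat}. The contribution to $L$ of the colourings that are correlated with $\sigma$ is measured by
\[
F(G,\sigma)=k^{-n}\sum_{\tau\text{ balanced}}\one\{\|\rho(\sigma,\tau)-\bar\rho\|>\eta\}\,\beta(\tau)\Lambda_\tau(G).
\]
In Section~\ref{sec:second} we show that $L$ is determined once we know for which planted colourings $F$ is small.

\begin{proposition}\label{prop:second}
Let $k\ge3$, and let $d$ converge to a limit in $(0,d_1]$. For every $\alpha>0$ there is $\xi>0$ with the following property. Suppose that either $I=\Theta=1$, or
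\[
I=\one\{\widehat S\le0\}\quad\text{and}\quad\Theta=\Phi\big(-\widehat{S^\circ}/\sqrt{v(S)}\big)
\]
for a local statistic $S$ with $v(S)>0$. Suppose also that for some $\eps_n\to0$,
\begin{equation}\label{eq:hyp}
\limsup_{n\to\infty}Q[I=1,\ F>\eps_n]\le\xi,\qquad\limsup_{n\to\infty}Q[I=0,\ L\le n]\le\xi.
\end{equation}
Then $\limsup_{\ell\to\infty}\limsup_{n\to\infty}P[\,|L-\bar\beta U_{\ell,n}\Theta|>\alpha\,]\le\alpha$.
\end{proposition}

For large $k$ we take $d_1=(2k-1)\ln k$ and $J=[d_1-3,d_1]$, so that $\dc$ is an interior point of $J$. Section~\ref{sec:first} supplies the required description of $F$.

\begin{proposition}\label{prop:cluster}
Let $k\ge k_0$. There are a continuous function $\Sigma:J\to\mathbb R$, a random variable $\Xi(G,\sigma)$ and local statistics $S_1,S_2,\dots$ such that for every fixed $d\in J$ the following hold.
\begin{enumerate}
\item[(i)] W.h.p.\ under $Q$ we have $L\ge e^\Xi$ and $F\le k!\,e^\Xi+1/n$.
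\item[(ii)] $\limsup_{n\to\infty}Q\big[\,|\Xi+n\Sigma(d)-\sqrt n\,\widehat S_R|>2^{-R/2}\sqrt n\,\big]\le C2^{-R}$ for all $R$.
\item[(iii)] As $R\to\infty$, $DS_R$ converges in $L^2$ to a variable $D$ with $\E[D]>0$. Moreover, $\E[D|\T]$ is neither almost surely constant nor almost surely equal to $D$.
\end{enumerate}
\end{proposition}

At $d=\dc$ define
\begin{equation}\label{eq:ab}
\begin{gathered}
v_1=\frac d2\int_0^1\Var\big(\E[D|\cG_\theta]\big)\,d\theta,\qquad
v_2=\frac d2\int_0^1\E\big[(\E[D|\cH_\theta]-\E[D|\cG_\theta])^2\big]\,d\theta,\\
a=\sqrt{v_1/v_2},\qquad b=\E[D]/\sqrt{v_2}.
\end{gathered}
\end{equation}
As $\theta\uparrow1$, the martingales $\E[D|\cH_\theta]$ and $\E[D|\cG_\theta]$ converge in $L^2$ to $D$ and $\E[D|\T]$. By (iii), all of $v_1,v_2,a,b$ are positive.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
We first check that $\Sigma(\dc)=0$. By Proposition~\ref{prop:cluster}(ii), $\Xi/n\to-\Sigma(d)$ in $Q$-probability. If $\Sigma(d)>0$, then $F\to0$ in $Q$-probability. Proposition~\ref{prop:second} with $I=1$ then shows that $L$ converges in distribution to $\bar\beta U$ under $P$, so $d\le\dc$ by Fact~\ref{fact:known}(ii). If $\Sigma(d)<0$, then $L\to\infty$ in $Q$-probability, so $d\ge\dc$ by \eqref{eq:singular} and Fact~\ref{fact:known}(i). Continuity gives $\Sigma(\dc)=0$.

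Now let $d=\dc$. We apply Proposition~\ref{prop:second} with $S=S_R$ and $\eps_n=n^{-1/2}$. Since $v(S_R)\to v_2>0$, the Gaussian limit of $\widehat S_R$ has variance bounded away from $0$ for large $R$. Up to probability $o(1)$, Proposition~\ref{prop:cluster}(i) shows that $F>\eps_n$ forces $\Xi>-\ln n$, and that $L\le n$ forces $\Xi\le\ln n$. Hence each probability in \eqref{eq:hyp} is at most
\[
Q\big[|\widehat S_R|\le2\cdot2^{-R/2}\big]+Q\big[|\Xi/\sqrt n-\widehat S_R|>2^{-R/2}\big]+o(1)\le C2^{-R/2}+o(1).
\]
So $L-\bar\beta U_{\ell,n}\Phi(-\widehat{S_R^\circ}/\sqrt{v(S_R)})$ tends to $0$ in $P$-probability as $n$, then $\ell$, then $R$ tend to infinity.

The number $M$ of edges is a local statistic with $DM=1$. By Proposition~\ref{prop:clt}, in the same iterated limit $(\widehat M,\widehat{S_R^\circ})$ converges to $(T,\ \E[D]\,T-\sqrt{v_1}\,\cN)$. Here $T$ is a centred Gaussian with variance $d/2$, and $T$, $\cN$ and the $X_l$ are independent. Consequently, under $P$,
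\begin{equation}\label{eq:joint}
(L,\widehat M,C_1,C_2)\ \longrightarrow\ \big(\bar\beta U\Phi(a\cN-bT),\,T,\,X_1,\,X_2\big).
\end{equation}

It remains to fix the number of edges. For $x>0$ let
\[
g_n(t)=P_{n,\lfloor dn/2+t\sqrt n\rfloor}[\text{simple},\ L\le x],\qquad
g(t)=\mathbb P\big[X_1=X_2=0,\ \bar\beta U\Phi(a\cN-bt)\le x\big].
\]
Because $a>0$, the function $g$ is continuous. By \eqref{eq:joint}, $\E[g_n(\widehat M)\,|\,\widehat M\in A]\to\E[g(T)\,|\,T\in A]$ for every interval $A$ of positive length. By Proposition~\ref{prop:core}(i), $|g_n(t)-g_n(t')|\le C|t-t'|+o(1)$ for bounded $t,t'$. Shrinking $A$ shows that $g_n(t_n)\to g(t)$ whenever $t_n\to t$. We divide by the probability of being simple and apply \eqref{eq:first}. This gives $Z_k/\E[Z_k]\to e^W\Phi(a\cN-bt)$ in $G(n,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
Write $G_n=G(n,\lceil dn/2\rceil)$. If the assertion fails for $c$, then for all large $n$ there is an interval $A_n=[x_n-c\sqrt n,x_n+c\sqrt n]$ that contains $\ln L(G_n)$ with probability at least $0.6$. Simplicity is a core property whose probability is bounded away from $0$. So Proposition~\ref{prop:core}(i) yields $\eps>0$, independent of $c$, such that $\mathbb P[\ln L(G_{n'})\in A_n]>1/2$ for $n'=n+\lfloor\eps\sqrt n\rfloor$. Then $A_n$ meets $A_{n'}$, and
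\[
|x_{n'}-x_n|\le3c\sqrt n\le(4c/\eps)(n'-n).
\]
Iterating, we obtain $|x_n|\le4cn/\eps+O(1)$ along an infinite sequence. By Fact~\ref{fact:known}(ii) and Proposition~\ref{prop:core}(ii), $x_n\le-\eps_0n+c\sqrt n$ for some $\eps_0=\eps_0(d,k)>0$. This is a contradiction when $c<\eps\eps_0/4$.
\end{proof}

Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}.

\section{The first moment}\label{sec:first}

In this section we prove Proposition~\ref{prop:cluster}. Let $k$ be large and $d\in J$. Unless stated otherwise, $\sigma$ is a fixed balanced map and $G$ is drawn from $Q_\sigma$. Put $V_i=\sigma^{-1}(i)$ and $\gamma=d/(k-1)\in[2\ln k,3\ln k]$. Two vertices of different colours are joined by $\Po(p)$ edges, where $p=\gamma k/n$.

\subsection{Expanding the cluster size}
A \emph{move} is a pair $(v,c)$ with $c\in[k]\setminus\{\sigma_v\}$. Distinct moves $(v,c)$ and $(w,c')$ are \emph{adjacent} if $v=w$, or if $vw\in G$ and $\{\sigma_v,c\}\cap\{\sigma_w,c'\}\ne\emptyset$. Let $V(A)$ be the set of vertices that occur in a set $A$ of moves. We call $A$ \emph{closed} if for every $(v,c)\in A$ all neighbours of $v$ in $V_c$ belong to $V(A)$. A non-empty, closed and connected set is \emph{loose}. Unions and components of closed sets are closed. For a proper colouring $\tau$, the set $A_\tau=\{(v,\tau_v):\tau_v\ne\sigma_v\}$ is closed.

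Let $z(A)$ be the number of proper colourings $\tau$ with $A_\tau\subseteq A$, and put
\[
\varphi(A)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\ln z(B),\qquad\text{so that}\quad\ln z(A)=\sum_{B\subseteq A}\varphi(B).
\]

\begin{lemma}\label{lem:mob}
We have $|\varphi(A)|\le4^{|A|}$, and $\varphi(A)=0$ unless $A$ is loose.
\end{lemma}
\begin{proof}
The bound follows from $1\le z(B)\le2^{|B|}$. If $A$ is not closed, some move of $A$ is used by no colouring counted in $z(A)$. Pairing the subsets with and without this move gives $\varphi(A)=0$. If $A$ splits into non-empty parts $A_1,A_2$ with no adjacency between them, then $z(B)=z(B\cap A_1)z(B\cap A_2)$ for all $B\subseteq A$. Again the alternating sum vanishes.
\end{proof}

Define
\[
Y^{(s)}=\sum_{|A|=s}\varphi(A),\qquad Y=\sum_{s\le\ln^2n}Y^{(s)},\qquad\Xi=Y-n\ln k-M\ln(1-1/k),
\]
and $S_R=\sum_{s\le R}Y^{(s)}-M\ln(1-1/k)$. Sharing $\varphi(A)$ equally among the vertices of $V(A)$ shows that $S_R$ is a local statistic.

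For a set $B$ of one or two vertices, a \emph{$B$-set} is a non-empty closed set of moves each of whose components contains a move at a vertex of $B$. Put $\eps_k=40\ln k/k$.

\begin{lemma}\label{lem:count}
For large $n$ the following hold.
\begin{enumerate}
\item[(i)] If $s\le\sqrt n$, the expected number of $B$-sets of size $s$ is at most $\eps_k^s$.
\item[(ii)] For every $s$, the expected number of $B$-sets $A$ of size $s$ with $\max_i|V(A)\cap V_i|\le0.495n/k$ is at most $2^{-s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a spanning forest of $A$, rooted at moves at $B$, in which the moves at each vertex form a subtree. The forest edges between different vertices then correspond to distinct edges of $G$. There are at most $4^s$ ordered rooted forests with $s$ nodes. A root can be labelled in at most $2k$ ways, and a child at the same vertex as its parent in at most $k$ ways.

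A child $(w,c')$ of $(v,c)$ at a new vertex must satisfy $\sigma_w=c$ or $c'\in\{\sigma_v,c\}$. This leaves at most $(3+o(1))n$ choices, and the edge $vw$ is present with probability at most $p$. So each node contributes a factor of at most $k+4d\le9k\ln k$.

Closedness forbids all edges between $v$ and $V_c\setminus V(A)$, for each $(v,c)\in A$. These pairs are distinct for distinct moves, and they are not contained in $V(A)$. If $\max_i|V(A)\cap V_i|\le xn/k$, this contributes an independent factor of at most $\exp(-\gamma(1-x-o(1))s)$. The expectation is therefore at most
\[
\big(36k\ln k\cdot k^{-2(1-x)+o(1)}\big)^s.
\]
Taking $x=o(1)$ proves (i), and taking $x=0.495$ proves (ii).
\end{proof}

\begin{lemma}\label{lem:cluster}
W.h.p.\ $e^Y\le Z_k(G)$, and at most $e^Y$ proper colourings $\tau$ satisfy $\rho_{ii}(\sigma,\tau)>0.51/k$ for all $i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:count}(ii) and a union bound over the root, w.h.p.\ every loose set with $\max_i|V(A)\cap V_i|\le0.495n/k$ has size at most $\ln^2n$. Assume this, and let $A^*$ be the union of all loose sets of size at most $\ln^2n$.

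Every component of $A^*$ has size at most $\ln^2n$. Otherwise we could merge intersecting or adjacent small loose sets one at a time and reach a loose set of size in $(\ln^2n,2\ln^2n]$. So the loose subsets of $A^*$ are exactly the loose sets of size at most $\ln^2n$, and Lemma~\ref{lem:mob} gives $Y=\ln z(A^*)\le\ln Z_k(G)$. If $\tau$ is as in the statement, each component of $A_\tau$ is loose and satisfies the bound $0.495n/k$. Hence $A_\tau\subseteq A^*$.
\end{proof}

\subsection{Colourings outside the cluster}
Let $\kappa=\ln^{20}k/k$. As in \cite{CV}, a matrix $\rho$ is \emph{separable} if $k\rho_{ij}\notin(0.51,1-\kappa)$ for all $i,j$. The next lemma is essentially from \cite{CV}. We include a proof because our notion of balance is weaker.

\begin{lemma}\label{lem:sep}
W.h.p.\ $\rho(\sigma,\tau)$ is separable for every balanced proper colouring $\tau$.
\end{lemma}
\begin{proof}
Suppose $0.51<k\rho_{ij}<1-\kappa$. Then $A=\tau^{-1}(j)\setminus V_i$ has size $s=xn/k$ with $\kappa/2\le x\le0.495$. Its neighbours in $V_i$ lie in $V_i\setminus\tau^{-1}(j)$, so there are at most $s'=s+o(n)$ of them.

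For a fixed $A$, each vertex of $V_i$ independently has a neighbour in $A$ with probability $1-e^{-\gamma x}\le\gamma x$. The probability that at most $s'$ of them do is at most
\[
\sum_{h\le s'}\frac{(\gamma x|V_i|)^h}{h!}\,e^{-\gamma x(|V_i|-s')}\le(e\gamma)^se^{-\gamma(1-x)s+o(n)}.
\]
There are at most $(ek/x)^s$ choices of $A$, so the union bound is $(e^2\gamma k^{2x-1}/x)^se^{o(n)}$. The base is log-convex in $x$, and for large $k$ it is below $1/2$ at both endpoints. The bound is therefore $e^{-\Omega(n)}$.
\end{proof}

\begin{fact}[{\cite[Section 4]{CV}; see \cite[Lemma 4.19]{Ras}}]\label{fact:CV}
Let $k$ be large, let $d\in J$ and put
\[
f_2(\rho)=-\sum_{i,j}\rho_{ij}\ln\rho_{ij}+\frac d2\ln\big(1-2/k+\|\rho\|^2\big).
\]
Suppose that $\rho\ne\bar\rho$ is a non-negative separable matrix whose row and column sums are $1/k$, and that fewer than $k$ of its entries exceed $0.51/k$. Then $f_2(\rho)<f_2(\bar\rho)$.
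\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}(i)]
Under $Q$, w.h.p.\ $\sigma$ is balanced and $|M-dn/2|\le n^{2/3}$. Lemma~\ref{lem:cluster} gives $L\ge e^\Xi$. By Lemma~\ref{lem:sep}, only separable overlaps contribute to $F$. If $k$ entries of an overlap exceed $0.51/k$, they lie in distinct rows and columns. By Lemma~\ref{lem:cluster}, such overlaps contribute at most $k!\,e^\Xi$ in total.

Consider one of the remaining overlaps $\rho$ of balanced maps $\sigma,\tau$. Given $M$, the $P$-probability that both maps are proper is $(1-2/k+\|\rho\|^2+o(1))^M$. Moreover $\beta(\sigma)=e^{o(n)}$. On the above event, the expected contribution of $\rho$ to $F$ under $Q$ is thus at most $\exp(n(f_2(\rho)-f_2(\bar\rho))+o(n))$. Every limit point of these overlaps satisfies the hypotheses of Fact~\ref{fact:CV}, since $\|\rho-\bar\rho\|>\eta$. By compactness the total expected contribution is $e^{-\Omega(n)}$, and Markov's inequality completes the proof.
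\end{proof}

\subsection{Mean and variance}

\begin{lemma}\label{lem:moments}
There are continuous functions $y_s$ on $J$ with $|y_s|\le(4\eps_k)^s$ such that, uniformly for $s\le\ln^2n$, balanced $\sigma$ and pairs $e=(u,v)$ with $\sigma_u\ne\sigma_v$,
\[
\big|\E[Y^{(s)}]-ny_s(d)\big|\le C2^{-s}\big(1+n\|\rho(\sigma)-\rho^\star\|\big),\qquad\E\big[(D_eY^{(s)})^2\big]\le8\cdot4^{-s}.
\]
\end{lemma}
\begin{proof}
For closed $A$, the value $\varphi(A)$ depends only on the \emph{type} of $A$. By this we mean the isomorphism class of the coloured simple graph induced on $V(A)$, together with the moves. Consider a type $H$ with $s$ connected moves whose graph is a tree on $j$ vertices. Choosing the vertices, requiring the $j-1$ edges and imposing the non-edges shows that the expected number of closed sets of this type is
\[
\frac{n\,\gamma^{j-1}e^{-\gamma s}}{k\,|\mathrm{Aut}(H)|}\Big(1+O\big(s\|\rho(\sigma)-\rho^\star\|+s^2/n\big)\Big).
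\]
Let $y_s=\sum_H\varphi(H)\gamma^{j-1}e^{-\gamma s}/(k|\mathrm{Aut}(H)|)$, a finite sum over these types. By Lemma~\ref{lem:count}(i) with $n\to\infty$, the coefficients of $\varphi(H)$ sum to at most $\eps_k^s$. The count in that lemma, with one additional edge, bounds the expected number of loose sets of size $s$ that span a cycle by $n\eps_k^s\cdot s^2p$. As $|\varphi|\le4^s$, the bounds on $y_s$ and on the mean follow.

Suppose $D_e\varphi(A)\ne0$. Then $V(A)$ meets $\{u,v\}$, and $A$ is loose in $G$ or in $G+e$. In either case $A$ is a $\{u,v\}$-set of $G$. Let $\nu_s$ be the number of such sets of size $s$, so that $|D_eY^{(s)}|\le2\cdot4^s\nu_s$. The union of two $\{u,v\}$-sets is a $\{u,v\}$-set. Hence $\nu_s^2\le\sum_{j=s}^{2s}4^j\nu_j$, and Lemma~\ref{lem:count}(i) gives $\E[\nu_s^2]\le2(4\eps_k)^s$. Thus $\E[(D_eY^{(s)})^2]\le8(64\eps_k)^s\le8\cdot4^{-s}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}(ii)]
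The function $\Sigma(d)=\ln k+\frac d2\ln(1-1/k)-\sum_sy_s(d)$ is continuous. The centring in $\widehat S_R$ is $n(\sum_{s\le R}y_s-\frac d2\ln(1-1/k))$, so
\[
\Xi+n\Sigma(d)-\sqrt n\,\widehat S_R=\sum_{R<s\le\ln^2n}\big(Y^{(s)}-ny_s\big)+o(1).
\]
We apply Lemma~\ref{lem:moments} and the Poincar\'e inequality given $\sigma$, and use $\E_Q\|\rho(\sigma)-\rho^\star\|^2\le1/n$. On the event that $\sigma$ is balanced, the $s$th summand then has $L^2$-norm at most $C2^{-s}\sqrt n$. Chebyshev's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}(iii)]
By local convergence and Fatou's lemma, the bounds $\E[\nu_s]\le\eps_k^s$ and $\E[(DY^{(s)})^2]\le8\cdot4^{-s}$ also hold on $\T$. Hence $DS_R$ converges in $L^2$ to $D=D'-\ln(1-1/k)$, where $D'=\sum_sDY^{(s)}$.

Only the moves $(u,\sigma_v)$ and $(v,\sigma_u)$ contribute to $DY^{(1)}$. Each of them is closed in $\T-e$ with probability $e^{-\gamma}\le k^{-2}$. Therefore
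\[
|\E[D']|\le2k^{-2}+2\sum_{s\ge2}(4\eps_k)^s<1/k,
\]
which gives $\E[D]>0$.

Almost surely $\T-e$ has finitely many $\{u,v\}$-sets. Let $A^*$ be their union. Then
\[
D'=\ln z_\T(A^*)-\ln z_{\T-e}(A^*)\le0.
\]
If $u$ has no children, $A^*$ contains all moves at $u$, and the edge $e$ reduces the number of choices at $u$ from $k$ to $k-1$. So $D=0$ on a $\T$-measurable event of positive probability. As $\E[D]>0$, the variable $\E[D|\T]$ is not constant.

If no child of $u$ has colour $\sigma_v$, then $(u,\sigma_v)\in A^*$ and $D'<0$. Given $\T$, this event always has positive probability. On the other hand, $D'=0$ whenever $A^*=\emptyset$, which has probability at least $1-\sum_s\eps_k^s>0$. Hence $D$ is not a function of $\T$.
\end{proof}

\section{The second moment}\label{sec:second}

Here $k\ge3$ is arbitrary. Let $\Pi$ be the orthogonal projection of $\mathbb R^k$ onto the vectors with sum $0$. The number $\one\{i=j\}-1/k$ is the inner product of the $i$th and $j$th columns of $\Pi$. Hence, with $\rho=\rho(\sigma,\tau)$,
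\begin{equation}\label{eq:proj}
\begin{split}
\frac1{n^2}\sum_{u,v}\Big(\one\{\sigma_u=\sigma_v\}-\frac1k\Big)\Big(\one\{\tau_u=\tau_v\}-\frac1k\Big)&=\|\Pi\rho\Pi\|^2\\
&=\|\rho-\bar\rho\|^2-\frac{\|\rho(\sigma)-\rho^\star\|^2+\|\rho(\tau)-\rho^\star\|^2}k .
\end{split}
\end{equation}
The formula for the product of two Poisson densities now shows that the measure $\Lambda_\sigma\Lambda_\tau P$ equals $\Gamma(\sigma,\tau)\,Q_{\sigma,\tau}$, where
\[
\Gamma(\sigma,\tau)=\exp\Big(\frac d{2n}\sum_{u,v}(\psi(\sigma_u,\sigma_v)-1)(\psi(\tau_u,\tau_v)-1)\Big)=\exp\Big(\frac{dk^2n}{2(k-1)^2}\|\Pi\rho\Pi\|^2\Big).
\]

\begin{lemma}\label{lem:flat}
For $d_1<(k-1)^2$ there is $\eta>0$ with the following property. For independent uniform $\sigma,\tau$, the variables $\Gamma(\sigma,\tau)\one\{\|\rho(\sigma,\tau)-\bar\rho\|\le\eta\}$ are bounded in $L^{1+\eta}$, uniformly in $n$ and in $d\le d_1$.
\end{lemma}
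\begin{proof}
By Stirling's formula and a Taylor expansion of the entropy, an overlap with $\|\rho-\bar\rho\|\le\eta$ has probability at most
\[
Cn^{(1-k^2)/2}\exp\big(-(1-C\eta)k^2n\|\rho-\bar\rho\|^2/2\big).
\]
Also $\|\Pi\rho\Pi\|\le\|\rho-\bar\rho\|$. Choose $\eta$ such that $(1+\eta)d_1/(k-1)^2<1-C\eta$. The moment in question is then bounded by a Riemann sum for a finite Gaussian integral in $k^2-1$ dimensions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Define
\[
L_1=k^{-n}\sum_{\sigma\text{ balanced}}\beta(\sigma)\Lambda_\sigma\,I(G,\sigma)\,\one\{F(G,\sigma)\le\eps_n\}\le L.
\]
Changing measure and using \eqref{eq:hyp}, we get
\begin{equation}\label{eq:L1}
\E_P[(L-L_1)\one\{L\le n\}]\le2\xi+o(1),\qquad P[L>n]\le1/n.
\end{equation}
We compare $L_1$ in $L^2$ with $V=\bar\beta\,\Theta\min(U_{\ell,n},K)$, where $K\ge1$ is a constant. Put $\zeta=\lim\E_P[\Theta^2]$ and $U'=\min(U_\ell,K)$. By (G1) and (G2), for regular $\sigma$ and regular $(\sigma,\tau)$ respectively,
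\begin{equation}\label{eq:zeta}
\E_{Q_\sigma}[I\Theta]\to\zeta,\qquad Q_{\sigma,\tau}[I(G,\sigma)=I(G,\tau)=1]\to\zeta.
\end{equation}

For independent uniform $\sigma,\tau$, the multinomial central limit theorem shows that
\[
kn\|\rho(\sigma)-\rho^\star\|^2,\qquad kn\|\rho(\tau)-\rho^\star\|^2,\qquad k^2n\|\Pi\rho(\sigma,\tau)\Pi\|^2
\]
converge to independent chi-squared variables with $k-1$, $k-1$ and $(k-1)^2$ degrees of freedom. In particular $\E[\beta(\sigma)]\to\bar\beta$.

By the definition of $F$, the pairs with $\|\rho(\sigma,\tau)-\bar\rho\|>\eta$ contribute at most $\eps_n\E_P[L]\le\eps_n$ to $\E_P[L_1^2]$. For the other pairs we drop the condition on $F$. Lemma~\ref{lem:flat} allows us to restrict to regular pairs and pass to the limit. With \eqref{eq:zeta} and \eqref{eq:U2} we obtain
\[
\limsup\E_P[L_1^2]\le\bar\beta^2\zeta\Big(1-\frac d{(k-1)^2}\Big)^{-(k-1)^2/2}=\bar\beta^2\zeta\,\E[U^2].
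\]

Independent Poisson variables with means $\lambda_l(1+\delta_l)$, $l\le\ell$, have density $U_\ell$ with respect to $X_1,\dots,X_\ell$. So Proposition~\ref{prop:clt}, \eqref{eq:hyp} and \eqref{eq:zeta} give
\[
\E_P[L_1V]\ge\E_Q[\beta(\sigma)IV]-K\xi-o(1)=\bar\beta^2\zeta\,\E[UU']-K\xi-o(1).
\]
Proposition~\ref{prop:clt} also gives $\E_P[V^2]\to\bar\beta^2\zeta\,\E[U'^2]$. Combining the three estimates,
\begin{equation}\label{eq:L2}
\limsup\E_P[(L_1-V)^2]\le\E[(U-U')^2]+2K\xi.
\end{equation}
As $\ell\to\infty$, the first term tends to $\E[\max(U-K,0)^2]$. Furthermore, $\limsup_nP[U_{\ell,n}>K]\le1/K$. The assertion follows from \eqref{eq:L1}, \eqref{eq:L2} and Markov's inequality if we first choose $K$ large and then $\xi$ small. Neither choice depends on $S$.
\end{proof}

\section{The window for all $k\ge4$}\label{sec:all}

\begin{lemma}
If $k\ge4$, then $\dc<(k-1)^2$.
\end{lemma}
\begin{proof}
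Let $h(x)=x\ln x$ and $N\sim\Po(d)$. Let $\mu_1,\mu_2,\dots$ be i.i.d.\ random probability vectors on $[k]$ with mean $\rho^\star$, independent of $N$. By \cite[Theorem 2.5]{CKM}, we have $\dc\le d$ whenever
\[
\E\bigg[\frac{h\big(\sum_c\prod_{i\le N}(1-\mu_i(c))\big)}{k(1-1/k)^N}-\frac{d\,h\big(1-\sum_c\mu_1(c)\mu_2(c)\big)}{2(1-1/k)}\bigg]>\ln k+\frac d2\ln(1-1/k).
\]
If each $\mu_i$ is the point mass on a uniform colour, the left side equals $\E\ln(1+\mathrm{Bin}(k-1,e^{-d/(k-1)}))$. Take $d=(k-1)^2$. For $k\ge5$ the right side is negative. For $k=4$ it is less than $0.092$, while the left side exceeds $3e^{-3}(1-e^{-3})^2\ln2>0.093$. By continuity the inequality also holds for slightly smaller $d$.
\end{proof}

Fix $d_1\in(\dc,(k-1)^2)$ and the corresponding $\eta$. The graph marginal of $Q$ has density $L^*=k^{-n}\sum_\tau\Lambda_\tau$ with respect to $P$. Let $\langle\,\cdot\,\rangle$ denote the average over the posterior distribution $k^{-n}\Lambda_\tau/L^*$, and let $\tau$ be a sample from it. Given $G$, the maps $\sigma$ and $\tau$ are independent and identically distributed. Define
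\[
K_n(d)=\E_Q[\ln L^*],\qquad q_n(d)=Q[\|\rho(\sigma,\tau)-\bar\rho\|>\eta].
\]

\begin{lemma}\label{lem:var}
We have $L\le L^*$, $\E_Q[\ln L^*-\ln L]\le d/2$ and $\Var_Q(\ln L^*)\le(1+e^d)n$.
\end{lemma}
\begin{proof}
The first two claims follow from $L=L^*\langle\beta\rangle$ and Jensen's inequality.

Generate $G$ by placing candidate edges with intensity $\frac d{2n}\frac k{k-1}$ and keeping the bichromatic ones. Group $\sigma_v$ with the candidates whose larger endpoint is $v$. The $n$ groups are independent, and $G-v$ does not depend on the $v$th group. Let $L_v^*$ be the likelihood ratio of $G-v$, and put $r_v=L^*/L^*_v$. The Efron--Stein inequality gives $\Var(\ln L^*)\le\sum_v\E_Q[\ln^2r_v]$.

Given $G-v$, the variable $r_v$ is the likelihood ratio of the edges at $v$. It is a mixture of Poisson densities, each of which has second moment at most $e^d$ under $P$, because $|\psi-1|\le1$. Since $x\ln^2x\le1+x^2$, we get $\E_Q[\ln^2r_v]\le1+e^d$.
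\end{proof}

More generally, let $K(w)=\E_P[L^*\ln L^*]$ when the pair $(u,v)$ has intensity $w_{uv}$ under $P$ and $w_{uv}\psi(\sigma_u,\sigma_v)$ under $Q$. Put $p_{uv}=\langle\one\{\tau_u=\tau_v\}\rangle$ and $x_{uv}=\frac k{k-1}(1-p_{uv})$. Adding the edge $(u,v)$ multiplies $L^*$ by $x_{uv}$, and for a fixed graph $\partial L^*/\partial w_{uv}=(1-x_{uv})L^*$. Differentiating the Poisson expectation therefore gives
\begin{equation}\label{eq:deriv}
\frac{\partial K}{\partial w_{uv}}=\E_Q[g(x_{uv})],\qquad g(x)=x\ln x-x+1\ge0.
\end{equation}
In particular, $K_n$ is continuous and non-decreasing, with $K_n(0)=0$.

\begin{lemma}\label{lem:drift}
For $d\le d_1$ and $x>0$,
\[
K_n'(d)\ge\eta^2nq_n(d)/6-1,\qquad Q[L^*>x]\le q_n(d)+C/x.
\]
\end{lemma}
\begin{proof}
On $[0,3/2]$ we have $g(x)\ge(x-1)^2/3$. By \eqref{eq:deriv} and \eqref{eq:proj},
\[
K_n'(d)\ge\frac1{6n}\sum_{u,v}\E_Q[(p_{uv}-1/k)^2]=\frac n6\E_Q\|\Pi\rho(\sigma,\tau)\Pi\|^2\ge\frac n6\Big(\eta^2q_n(d)-\frac1n\Big).
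\]
For the second claim, Lemma~\ref{lem:flat} gives
\[
Q[L^*>x,\ \|\rho(\sigma,\tau)-\bar\rho\|\le\eta]\le\frac1{xk^{2n}}\sum_{\|\rho(\sigma,\tau)-\bar\rho\|\le\eta}\E_P[\Lambda_\sigma\Lambda_\tau]\le\frac Cx.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sub}
For all $j,n\ge1$ we have $K_n(d)\ge K_{jn}(d)/j-d$.
\end{lemma}
\begin{proof}
Divide $[jn]$ into $j$ blocks of size $n$. Interpolate linearly from the constant intensity $d/(2jn)$ to the intensity that is $d/(2n)$ inside blocks and $0$ between them. The values of $K$ at the two ends are $K_{jn}(d)$ and $jK_n(d)$. The difference $\Delta$ of the two intensity matrices is $d/2$ times an orthogonal projection of rank $j-1$, and its entries sum to $0$. Now
\[
g(x_{uv})=\text{const}+\frac k{k-1}\bigg(-p_{uv}\ln\frac k{k-1}+\sum_{l\ge2}\frac{p_{uv}^l}{l(l-1)}\bigg).
\]
Each matrix $(p_{uv}^l)$ is positive semidefinite, so $\sum_{u,v}\Delta_{uv}p^l_{uv}\ge0$. Moreover, $\E_Q[p_{uv}]=1/k+(1-1/k)\one\{u=v\}$. By \eqref{eq:deriv}, the derivative along the interpolation is at least $-\mathrm{tr}(\Delta)\ln\frac k{k-1}\ge-dj$.
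\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For fixed $d\in(\dc,d_1]$, Fact~\ref{fact:known}(ii) and \eqref{eq:singular} show that $L^*\to\infty$ in $Q$-probability. So $q_n(d)\to1$ by Lemma~\ref{lem:drift}. Integrating the bound on $K_n'$ gives $\liminf K_n(d)/n\ge\eta^2(d-\dc)/6$. Letting $j\to\infty$ in Lemma~\ref{lem:sub}, we conclude that
\[
K_n(d)\ge\eta^2n(d-\dc)/6-d\qquad\text{for all $n$ and all }d\in(\dc,d_1].
\]
Hence for large $n$ there is $d^*=d^*(n)\le\dc+O(n^{-1/2})$ with $K_n(d^*)=\sqrt n$. Put $m^*=d^*n/2$.

We claim that for every $\eps>0$ there is $c_\eps>0$ such that for large $n$,
\begin{equation}\label{eq:growth}
K_n(d)\ge\eps\sqrt n\quad\Longrightarrow\quad K_n(d')\ge c_\eps n(d'-d)\quad\text{for all }d'\in[d,d_1].
\end{equation}
Indeed, $K_n\ge\eps\sqrt n$ on all of $[d,d_1]$. By Lemma~\ref{lem:var} and Cantelli's inequality, $Q[\ln L^*\ge\eps\sqrt n/2]$ is bounded away from $0$ on this interval. By Lemma~\ref{lem:drift}, so are $q_n$ and $K_n'/n$. From now on we write $d=2m/n$.

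\emph{Part (ii).} Suppose first that $d\le d_1$. By \eqref{eq:growth}, $K_n(d)/\sqrt n\to\infty$. Lemma~\ref{lem:var} and Chebyshev's inequality give
\begin{equation}\label{eq:large}
Q_d[\ln L>\sqrt n]\to1.
\end{equation}
So $L\to0$ in $P_d$-probability by \eqref{eq:singular}. This extends to $d>d_1$, because $L$ is a supermartingale under the addition of random edges: a colouring survives a new edge with probability at most $1-1/k$. Proposition~\ref{prop:core}(ii) and \eqref{eq:first} transfer the conclusion to $G(n,m)$. In view of Fact~\ref{fact:known}(i), we also obtain $d^*\ge\dc-o(1)$.

\emph{Part (i).} We have $K_n(d+n^{-1/2})=o(\sqrt n)$, since otherwise \eqref{eq:growth} would contradict $K_n(d^*)=\sqrt n$. By Lemma~\ref{lem:drift} there is $d'\in[d,d+n^{-1/2}]$ with $q_n(d')\to0$, and $L^*$ is tight under $Q_{d'}$. Since
\[
F\le L^*\big\langle\one\{\|\rho(\sigma,\cdot\,)-\bar\rho\|>\eta\}\big\rangle,
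\]
it follows that $F\to0$ in $Q_{d'}$-probability. We apply Proposition~\ref{prop:second} with $I=\Theta=1$. If $\ell\to\infty$ slowly enough, then $L-\bar\beta U_{\ell,n}\to0$ in $P_{d'}$-probability. By Proposition~\ref{prop:core}(ii) the same holds under $P_{n,m}$. Conditioning on simplicity and using \eqref{eq:first} gives $Z_k/\E[Z_k]\to e^W$.

\emph{Part (iii).} Suppose that $Z_k/\E[Z_k]$ is uniformly integrable along a subsequence. Proposition~\ref{prop:core}(ii) then gives $Q_{d+t/\sqrt n}[\text{simple},\ \ln L>\sqrt n]\to0$ for every fixed $t$, and hence for some $t=t(n)\to\infty$ with $t=o(\sqrt n)$. This contradicts \eqref{eq:large}, because by Proposition~\ref{prop:clt} the planted graph is simple with probability bounded away from $0$.

Suppose instead that $P_{n,m}[\text{simple},\ L>\eps_n]\to0$ along a subsequence, for some $\eps_n\to0$. By Proposition~\ref{prop:core}(ii) the same holds with $\lfloor m-t\sqrt n\rfloor$ edges for every fixed $t$, and hence for some slowly diverging $t$. This contradicts part (i).

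All these arguments apply along subsequences. Finally, convergence to $e^W$ would imply uniform integrability, since $\E[e^W]=1$. For $m=\lceil\dc n/2\rceil$ the sequence $t_n$ is bounded below, so (ii) and (iii) exclude it.
\end{proof}

\appendix
\section{}

\subsection{Adding isolated vertices and leaves}\label{app:core}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $\mu_{n,m}$ denote either $P_{n,m}$ or the measure $L\cdot P_{n,m}$. Both have mass at most $1$. For $i\in\{0,1\}$ let $N_i$ be the number of vertices of degree $i$, and let $\bar N_i=\Theta(n)$ be its mean under $P_{n+1,m+i}$. Given that a specified vertex has degree $i$, deleting it leaves a graph with law $P_{n,m}$. Hence for every core property $\cA$,
\begin{equation}\label{eq:switch}
\mu_{n,m}[\cA]=\int\frac{N_i}{\bar N_i}\,\one_\cA\,d\mu_{n+1,m+i}.
\end{equation}

We claim that $\mu_{n+1,m+i}[|N_i-\bar N_i|>x\sqrt n]\le Ce^{-cx^2}$ for $x\ge1$. For $P_{n+1,m+i}$ this is the bounded differences inequality. The other measure is dominated by the following experiment: choose $\sigma$ uniformly and, unless it is constant, choose the edges independently among the bichromatic pairs. Here $\sqrt n\|\rho(\sigma)-\rho^\star\|$ has sub-Gaussian tails. For $\rho(\sigma)$ near $\rho^\star$, the conditional mean of $N_i$ is $\bar N_i+O(1+n\|\rho(\sigma)-\rho^\star\|)$. Applying the bounded differences inequality given $\sigma$ proves the claim.

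Together with \eqref{eq:switch}, the claim yields, for all $x\ge1$,
\[
|\mu_{n,m}[\cA]-\mu_{n+1,m+i}[\cA]|\le Cn^{-1/2}\big(x\,\mu_{n+1,m+i}[\cA]+e^{-cx^2}\big).
\]
One can pass from $(n,m)$ to $(n',m')$ in at most $2h$ steps of the form $\pm(1,i)$. Taking $x=1$ proves (i).

For fixed $x$, each step changes $\mu[\cA]+e^{-cx^2}$ by a factor $1+O(x/\sqrt n)$. So if $|m'-m|\le t\sqrt n$ and $n$ is large,
\[
\mu_{n,m'}[\cA]\le e^{Ctx}\big(\mu_{n,m}[\cA]+e^{-cx^2}\big),
\]
and the same holds with $m$ and $m'$ exchanged. For fixed $t$, the term $e^{Ctx-cx^2}$ tends to $0$ as $x\to\infty$. Averaging over $m'\sim\Po(dn/2)$ and using \eqref{eq:change} proves (ii).
\end{proof}

\subsection{Local statistics and short cycles}\label{app:clt}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Linear combinations of local statistics are local statistics, so it suffices to treat a single $S$. The number of edges in a ball of fixed radius has bounded moments of every order. Hence so has $D_eS$.

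We begin with the mean. Let $\pi$ be the joint empirical distribution of the colours. The ball around a random vertex can be coupled, with failure probability $O(1/n)$, to the multitype Galton--Watson tree with type frequencies $\pi$. Let $E(\pi)$ be the mean of $f$ on that tree. H\"older's inequality gives $\E[S]=nE(\pi)+O(n^{1/4})$. The function $E$ is twice continuously differentiable near the uniform distribution, because its derivatives are expectations of $f$ times polynomials in the numbers of vertices of each type. It is also invariant under a group of colour permutations that acts transitively on $[k]^r$. So its gradient along the simplex vanishes at the uniform distribution. For regular colourings we conclude that $\E[S]=n\E f+o(\sqrt n)$.

Next, give the edges independent uniform arrival times in $[0,1]$, and let $(\mathcal F_\theta)$ be the resulting filtration. Let $w_e$ be the intensity of the pair $e$. By the martingale representation for Poisson processes \cite{LP}, the martingale $\E[S|\mathcal F_\theta]$ jumps by $\E[D_eS|\mathcal F_{\theta-}]$ when $e$ arrives at time $\theta$. Its predictable quadratic variation is
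\[
\int_0^1\sum_ew_e\,\E[D_eS|\mathcal F_\theta]^2\,d\theta=\int_0^1\E\Big[\sum_ew_e\,D_eS(G')\,D_eS(G'')\,\Big|\,\mathcal F_\theta\Big]\,d\theta,
\]
where $G'$ and $G''$ are conditionally independent continuations of the graph at time $\theta$.

The inner sum, divided by $n$, is an average over pairs of vertices of a function of their neighbourhoods in $G'\cup G''$, with each edge marked by its origin. This marked graph is a sparse random graph with finitely many vertex types, so it converges locally in probability to its Galton--Watson limit. In that limit, the two trees around $e$ share the component present at time $\theta$ and are conditionally independent given it. By the moment bounds, the average converges in $L^1$ to $\frac d2\E[\E[DS|\cH_\theta]^2]$. The fourth powers of the jumps have expected sum $O(n)$, which gives the Lindeberg condition. The martingale central limit theorem now yields the stated Gaussian limit.

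Finally let $r\le1$, and let $\phi\ge0$ be bounded and Lipschitz. Consider $\E[\phi(\widehat S)\prod_{l\le\ell}(C_l)_{j_l}]$, where $(\cdot)_j$ is the falling factorial. Families of intersecting cycles contribute $O(1/n)$. By the Mecke formula, the rest is a sum over placements of disjoint cycles, weighted by their intensities, of the expectation of $\phi(\widehat S)$ after these cycles have been inserted. The insertion changes $S$ by $O(1)$ in expectation. The total intensity of the $l$-cycles tends to $\lambda_l$ if $r=0$, and to $\lambda_l\,\mathrm{tr}((\psi/k)^l)=\lambda_l(1+\delta_l)$ if $r=1$. Hence the expression equals
\[
\E[\phi(\widehat S)]\prod_{l\le\ell}\big(\lambda_l(1+\delta_l)^r\big)^{j_l}+o(1).
\]
The method of moments, applied to the law weighted by $\phi(\widehat S)$, gives the Poisson limits and their independence from the Gaussian limit.
\end{proof}

\end{document}
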